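\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Q}{{\mathbb Q}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\bN}{{\mathbf N}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bM}{{\mathbf M}}
\newcommand{\rM}{{\mathrm M}}
\newcommand{\rP}{{\mathrm P}}
\newcommand{\rQ}{{\mathrm Q}}
\newcommand{\rE}{{\mathrm E}}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\cg}{{\mathcal G}}
\newcommand{\ce}{{\mathcal E}}
\newcommand{\cn}{{\mathcal N}}
\newcommand{\ca}{{\mathcal A}}
\newcommand{\rd}{{\rm d}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\expp}[1]{\mathrm{e}^{#1}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{cor}[theo]{Corollary}
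\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title[The local limits of conditioned L\'evy trees]{The local limits of L\'evy trees conditioned on their remote future and on their mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all the locally compact trees that arise as local limits of a L\'evy tree conditioned on what happens above a high level. Nothing is assumed on the events, and nothing on the branching mechanism beyond what defines the tree. The limits are the mixtures of an explicit family made of Kesten trees, of super-critical L\'evy trees with a prescribed growth constant, and of critical trees with infinitely many spines. This gives the minimal space-time Martin boundary of the underlying continuous state branching process, infinite mean included. In particular, for a sub-critical mechanism without a second root, the Kesten tree is the only possible limit. When the total mass has a density, we let the conditioning involve the mass as well, and prove that the list of strong local limits is then enlarged exactly by the Girsanov transforms.
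\end{abstract}

\maketitle

\section{Introduction}

A critical Bienaym\'e-Galton-Watson (BGW) tree conditioned to be large usually converges locally to the size-biased tree of Kesten~\cite{kesten}. The same holds for L\'evy trees, see~\cite{lambert,duquesne,ad09,he} and the recent paper of Abraham and Delmas~\cite{ad26}, which couples with the Kesten tree the conditionings on the height, on the largest vertex and on the total mass. As is recalled in~\cite{ad26}, other limits exist. They were found for BGW trees conditioned on the size of a far generation~\cite{abd,ad19}, and for the Brownian tree conditioned on its local time at a high level~\cite{adh}.

Each of these works starts from one conditioning and computes its limit. We reverse the question and ask which trees can be obtained at all. We answer it for two classes of conditionings:
\begin{enumerate}[(i)]
\item all the events which depend only on the part of the tree above a high level;
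\item all the events which depend on that part and on the total mass.
\end{enumerate}

\subsection{The limiting trees}
\label{sec:list}

Let $\psi$ be a branching mechanism with L\'evy measure $\pi$. We only assume the conditions under which the L\'evy tree is an element of the space $\T$ of locally compact rooted real trees: infinite variation, no explosion and the Grey condition. Let $\N$ be the excursion measure and $Z_t$ the total local time at level $t$. We attach to $\psi$ the following set $\ce(\psi)$ of laws of infinite trees.

\begin{enumerate}[(a)]
\item If $\psi$ is \textbf{sub-critical}, $\ce(\psi)$ contains only the Kesten tree.

\item If $\psi$ is \textbf{critical}, $\ce(\psi)$ consists of the Kesten tree and of one law $\Q^\eta$ for each $\eta>0$ such that:
\begin{equation}
\label{eq:test}
\int_1^\infty r^{\frac14-\frac{\kappa}{2}}\, \expp{2\sqrt{\eta r/b_1}}\, \pi(\rd r)<\infty ,
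\quad\text{where}\quad
b_1=\frac{\psi''(0)}{2},\quad \kappa=\frac{\eta\,|\psi'''(0)|}{6b_1^2}\cdot
\end{equation}
(No $\eta$ qualifies if $\psi'''(0)$ is infinite.) Below level $t$, the law $\Q^\eta$ has density $\expp{-\eta t}h_\eta(Z_t)$ with respect to $\N$, for an entire function $h_\eta$ built in Section~\ref{sec:crit}.

\item If $\psi$ is \textbf{super-critical}, with positive root $\theta_0$, then on survival the limit:
\begin{equation}
\label{eq:Ytree}
Y^\ct=\lim_{t\to\infty}\Big(t-\int_{1/Z_t}^{\theta_0/2}\frac{\rd\lambda}{|\psi(\lambda)|}\Big)
\end{equation}
exists and is finite~\cite{grey74,grey77,fm}. When the mean is finite, it is an affine function of the logarithm of the Seneta-Heyde limit. The set $\ce(\psi)$ consists of the L\'evy trees conditioned on $\{Y^\ct=y\}$ for $y\in\R$. It contains in addition the Kesten tree of $\psi$ if and only if $\psi'(0)>-\infty$ and $\int_1^\infty r\log r\,\pi(\rd r)=\infty$.
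\end{enumerate}

Let $\Theta$ be the set of real $\theta$ for which $\psi_\theta=\psi(\theta+\cdot)-\psi(\theta)$ is a conservative branching mechanism.

\subsection{L\'evy trees conditioned on their remote future}

Call a sequence of events $(B_n)$ \emph{remote} if, for some $t_n\to\infty$, the event $B_n$ has positive measure, depends only on the forest of sub-trees above level $t_n$, and forces this forest to be non-empty. The next statement summarizes Theorem~\ref{theo:main} and Proposition~\ref{prop:limits}.

\begin{theo*}[Conditioning on the remote future]
A probability measure on $\T$ is the local limit in distribution of $\N[\,\cdot\,|\,B_n]$ for some remote sequence $(B_n)$ if and only if it is a mixture of the laws in:
\[
\bigcup_{\theta\in\Theta,\ \psi(\theta)=0}\ce(\psi_\theta).
\]
The mixture is unique, and the convergence then holds in total variation below every fixed level.
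\end{theo*}

The union has one or two terms. Suppose that $\psi$ is sub-critical with no negative root, or that $\psi$ is critical and $\int_1^\infty \expp{c\sqrt r}\pi(\rd r)=\infty$ for all $c>0$, as for the non-Brownian stable trees. Then \emph{every} tight sequence of remote conditionings converges to the Kesten tree, however irregular $\pi$ and the events may be.

The theorem also gives all the minimal space-time harmonic functions of the continuous state branching (CB) process, see Corollary~\ref{cor:martin}.

\subsection{L\'evy trees conditioned on their remote future and on their mass}

The total mass $\sigma$ is not a remote quantity, since every part of the tree contributes to it. We say that trees converge \emph{strongly} if the expectations of all the bounded measurable functions of their restrictions to a fixed level converge. This is the mode of convergence obtained for the mass conditioning in~\cite[Section~5.5]{ad26}. The next statement summarizes Theorem~\ref{theo:mass}.

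\begin{theo*}[Conditioning on the remote future and on the mass]
Assume that the law of $\sigma$ under $\N$ is absolutely continuous on $(0,\infty)$. Consider the L\'evy tree conditioned on events $B_n$ which depend on the forest above a level $t_n\to\infty$ and on the mass below this level. The strong local limits under which $Z$ never vanishes are exactly the mixtures of the laws in:
\[
\bigcup_{\theta\in\Theta}\ce(\psi_\theta).
\]
\end{theo*}

Both theorems describe the limits. They do not decide whether a given sequence is tight, and they say nothing about limits which are not locally compact, such as the condensation trees conjectured in~\cite{ad26}.

\subsection{Earlier work and method}

The search for the space-time Martin boundary of a branching process goes back to Kemeny, Snell and Knapp~\cite{ksk} and to Athreya and Ney~\cite{an70}; see also Lootgieter~\cite{loot}. Complete descriptions were given by Overbeck~\cite{overbeck} for the critical Feller diffusion and for binary splitting, and in~\cite{abd,ad19} for geometric offspring laws and for bounded super-critical ones. The closest work is that of Abraham, Delmas and He~\cite{adh}. It treats the quadratic mechanisms, as a first step towards general L\'evy trees, and our list reduces to theirs when $\pi=0$. These results rest on explicit formulas or on sharp local estimates for the law of $Z_t$. No such estimates are available for a general mechanism, and we use none.

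In Section~\ref{sec:backbone} we reduce the problem to a pure birth process with arbitrary weights, in the spirit of the backbone decompositions of~\cite{dw,bfm}. In the critical case (Section~\ref{sec:crit}) time translation separates the variables, as it does for the heat equation~\cite{kt}. This fails in the non-critical case (Section~\ref{sec:noncrit}), which is the core of the paper. There we show that adding a particle amounts to a random translation of time. This is an argument of Choquet-Deny type~\cite{cd}, and it produces an infinite invariant measure reminiscent of those of~\cite{anss}. It yields the second root of $\psi$, a Harnack inequality, and a rigidity property of fast growing populations. In Section~\ref{sec:mass} the mass is handled by de Finetti's theorem for exponential families~\cite{df}, applied along a spine.

\section{Notations}

\subsection{Branching mechanism}

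We consider:
\[
\psi(\lambda)=\alpha'\lambda+\beta\lambda^2+\int_{(0,\infty)}\big(\expp{-\lambda r}-1+\lambda r\ind_{\{r\le1\}}\big)\,\pi(\rd r),
\]
with $\alpha'\in\R$, $\beta\ge0$ and $\int(1\wedge r^2)\,\pi(\rd r)<\infty$. Throughout the paper we assume:
\begin{equation}
\label{eq:H}\tag{H}
\beta>0\ \text{ or }\ \int_0^1 r\,\pi(\rd r)=\infty;\qquad
\int_{0+}\frac{\rd\lambda}{|\psi(\lambda)|}=\infty;\qquad
\int^\infty\frac{\rd\lambda}{\psi(\lambda)}<\infty .
\end{equation}
The formula defines $\psi(\theta)\in(-\infty,\infty]$ for all real $\theta$. The set $\Theta$ consists of those $\theta$ such that $\psi(\theta)<\infty$ and $\psi_\theta$ satisfies~\eqref{eq:H}. The L\'evy measure of $\psi_\theta$ is $\expp{-\theta r}\pi(\rd r)$. Being strictly convex, $\psi$ has at most two roots. We denote the largest one by $\theta_0\geq 0$ and set $\alpha=\psi'(\theta_0)\ge0$. Thus $\alpha=0$ exactly in the critical case.

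\subsection{The L\'evy tree and the Kesten tree}

The following facts can be found in~\cite{dlg} and~\cite[Section~2]{ad26}. The space $\T$ is Polish for the local Gromov-Hausdorff topology. The restriction $R_t$ to the levels at most $t$ is continuous, and we let $\cf_t$ be the $\sigma$-field it generates. A consistent family of laws on the $\cf_t$ defines a law on $\T$. We write $\bH$ for the height, $\sigma_t=\int_0^tZ_s\,\rd s$ for the mass below level $t$, and $\sigma=\sigma_\infty$. The function $c(t)=\N[\bH>t]=\N[Z_t>0]$ is finite and continuous, and it decreases from $\infty$ to $\theta_0$.

Let $\P_x$ be the law of a Poisson forest with intensity $x\N$. Under $\P_x$, the process $Z$ is the CB process started at $x$:
\[
\E_x[\expp{-\lambda Z_t}]=\expp{-xv_t(\lambda)},\qquad
v_t(\lambda)=\N[1-\expp{-\lambda Z_t}],\qquad \partial_tv_t=-\psi(v_t).
\]
The \emph{branching property} states that, under $\N$ and given $\cf_t$, the forest $\Phi_t$ of the sub-trees above level $t$ has law $\P_{Z_t}$. Since $Z_t$ is compound Poisson under $\P_x$, it follows that:
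\begin{equation}
\label{eq:equiv}
\P_x(Z_t\in\cdot)\ \text{and}\ \N[Z_{s+t}\in\cdot]\ \text{are equivalent on $(0,\infty)$, with unbounded support,}
\end{equation}
for all $x,s,t>0$. For $\theta\in\Theta$, the Girsanov formula reads:
\begin{equation}
\label{eq:girsanov}
\N^{\psi_\theta}=\expp{-\psi(\theta)\sigma_t-\theta Z_t}\,\N\quad\text{on }\cf_t .
\end{equation}

If $\psi'(0)>-\infty$, the \emph{Kesten tree} of $\psi$ is a half-line, the spine, on which trees $\ct_i$ are grafted at heights $h_i$. The pairs $(h_i,\ct_i)$ form a Poisson measure with intensity $\rd h\,\bN[\rd\ct]$, where $\bN=2\beta\N+\int r\pi(\rd r)\,\P_r$. By~\cite[Proposition~2.3]{ad26}, its law on $\cf_t$ is:
\begin{equation}
\label{eq:kesten}
\expp{\psi'(0)t}Z_t\,\N .
\end{equation}

\subsection{Gibbs measures}

\begin{defi}
A probability measure $\Q$ on $\T$ is a \emph{Gibbs measure} if for every $t>0$ we have $\Q=H_t(Z_t)\,\N$ on $\cf_t$, for some measurable $H_t$ with $H_t(0)=0$. We denote by $\cg(\psi)$ the convex set of Gibbs measures.
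\end{defi}

By~\eqref{eq:girsanov}, we have $\cg(\psi_\theta)=\cg(\psi)$ when $\theta\in\Theta$ is a root of $\psi$. The letter $C$ denotes a finite positive constant which may change from line to line.

\section{Local limits, Gibbs measures and the backbone}
\label{sec:backbone}

\subsection{The classification}

\begin{theo}[Extremal Gibbs measures]
\label{theo:main}
Assume~\eqref{eq:H}. Every Gibbs measure is in a unique way a mixture of extremal ones. The set of extremal Gibbs measures is the union of the sets $\ce(\psi_\theta)$ over the roots $\theta\in\Theta$ of $\psi$.
\end{theo}

The proof is completed in Section~\ref{sec:end}. We first explain what the theorem says about local limits. A sequence of probability measures $(\Q_n)$ is called \emph{remote} if $\Q_n=G_n(Z_{t_n})\,\N$ on $\cf_{t_n}$, with $G_n(0)=0$ and $t_n\to\infty$. By the branching property, this covers the conditionings on remote events. It also covers the conditioning on $\{\bH=h_n\}$ with $h_n\to\infty$.

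\begin{prop}[Local limits are Gibbs measures]
\label{prop:limits}
If a remote sequence converges weakly on $\T$, then its limit is a Gibbs measure, and the convergence holds in total variation on each $\cf_t$. Conversely, every Gibbs measure is the limit of $\N[\,\cdot\,|\,B_n]$ for some remote sequence of events $(B_n)$.
\end{prop}

\begin{proof}
Fix $t>0$ and take $n$ with $t_n>t+2$. The sub-trees above level $t$ with height in $(1,2)$ do not affect $Z_{t_n}$. So, under $\Q_n$ and given $\cf_t$, their number is Poisson with mean $(c(1)-c(2))Z_t$. Each of them contains a point at level $t+1$, and these points are at mutual distance at least $2$. The size of such a separated set is bounded on compact subsets of $\T$. Hence $Z_t$ is tight under $(\Q_n)$.

The density of $\Q_n$ on $\cf_t$ is $H_n(Z_t)$, with $H_n(x)=\E_x[G_n(Z_{t_n-t})]$. We decompose according to the number of trees of the forest which reach level $t_n-t$. This shows that $\expp{c(1)x}H_n(x)$ is a power series with non-negative coefficients. It is therefore increasing, and it is bounded at $x$ by $1/\N[\expp{-c(1)Z_t};Z_t\ge x]$, which is finite by~\eqref{eq:equiv}. By Montel's theorem, every subsequence has a further subsequence along which $H_n$ converges locally uniformly to some $H$. Tightness gives $\N[H(Z_t)]=1$, and Scheff\'e's lemma gives convergence in total variation. As $R_t$ is continuous, the weak limit equals $H(Z_t)\N$ on $\cf_t$.

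Conversely, let $\Q$ be a Gibbs measure with densities $H_t$. Choose $K_n$ such that $\N[(H_n(Z_n)-K_n)_+]\le1/n$. Let $h$ be the largest finite height in $\Phi_n$ and set $U_n=\exp(-Z_n(c(h)-\theta_0))$. Given $\cf_n$ and $Z_n>0$, the variable $U_n$ is uniform on $[0,1]$. Both $Z_n$ and $U_n$ are functions of $\Phi_n$, and $B_n=\{Z_n>0,\ K_nU_n\le H_n(Z_n)\}$ is as required.
\end{proof}

A function $H:\R_+^2\to\R_+$ is \emph{space-time harmonic} if $H(t,x)=\E_x[H(t+s,Z_s)]$ for all $s,t,x\ge0$.

\begin{cor}[Martin boundary of the CB process]
\label{cor:martin}
Up to constants, the minimal space-time harmonic functions are $\expp{-\theta_0x}$ and the densities of the extremal Gibbs measures.
\end{cor}

\begin{proof}
If $H$ is harmonic, then $H(t,0)$ is a constant $c_0$, and $H-c_0\expp{-\theta_0x}$ is non-negative and harmonic. So we may assume $H(t,0)=0$. Then $H(0,x)\ge x\expp{-xc(t)}\N[H(t,Z_t)]$, so $H$ is a multiple of the density of a Gibbs measure. By Lemma~\ref{lem:bij} below, no such density is dominated by a multiple of $\expp{-\theta_0x}$. The explicit formulas of Theorems~\ref{theo:crit} and~\ref{theo:noncrit} show that the extremal densities extend to $t=0$.
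\end{proof}

\subsection{The backbone equation}

For $\ell\ge1$, we set:
\[
b_\ell=\beta\ind_{\{\ell=1\}}+\int\frac{r^{\ell+1}}{(\ell+1)!}\,\expp{-\theta_0r}\pi(\rd r)\in[0,\infty],
\]
so that $b_1>0$ and, for $\rho>0$:
\begin{equation}
\label{eq:psi-b}
\psi(\theta_0-\rho)=-\alpha\rho+\sum_{\ell\ge1}b_\ell\,\rho^{\ell+1}.
\end{equation}
Consider the increasing paths on $\{1,2,\dots\}$. Give weight $\expp{-\alpha ns}$ to a stay of duration $s$ at $n$, and weight $nb_\ell\,\rd t$ to a jump from $n$ to $n+\ell$. Let $p_{ij}(t)$ be the total weight of the paths going from $i$ to $j$ in time $t$. It is positive for $j\ge i$. With the convention $0\cdot\infty=0$, we have for $j\geq 1$:
\begin{equation}
\label{eq:moments}
\E_x\Big[\expp{-\theta_0Z_t}\frac{Z_t^j}{j!}\Big]=\expp{-\theta_0x}\sum_{i=1}^jp_{ij}(t)\frac{x^i}{i!}
\quad\text{and}\quad
\N\Big[\expp{-\theta_0Z_t}\frac{Z_t^j}{j!}\Big]=p_{1j}(t).
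\end{equation}
Indeed, suppose that $\psi$ is analytic at $\theta_0$. Then $F_t(y)=\theta_0-v_t(\theta_0-y)$ solves $\partial_tF=-\alpha F+\sum b_\ell F^{\ell+1}$. So the coefficient of $y^j$ in $F_t(y)^i$ solves the same triangular system as $p_{ij}(t)$, and~\eqref{eq:moments} follows. If $\psi$ is not analytic at $\theta_0$, then $\theta_0=0$. We then prune the jumps of $Z$ larger than $K$ and let $K\to\infty$; both sides converge monotonically.

A \emph{solution} is a family $a=(a_i(t))_{i\ge1,t>0}$ of finite non-negative numbers such that:
\begin{equation}
\label{eq:sol}
a_i(t)=\sum_jp_{ij}(s)\,a_j(t+s)\quad\text{for all } s,t>0.
\end{equation}
It is \emph{normalized} if $a_1(0):=\sum_jp_{1j}(t)a_j(t)$, which does not depend on $t$, equals $1$. Decomposing at the first jump shows that each $a_i$ is continuous.

\begin{lem}
\label{lem:bij}
The formula:
\begin{equation}
\label{eq:H-a}
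H_t(x)=\expp{-\theta_0x}\sum_{j\ge1}a_j(t)\frac{x^j}{j!}
\end{equation}
defines an affine bijection between normalized solutions and Gibbs measures.
\end{lem}

\begin{proof}
For a normalized solution, \eqref{eq:moments} shows that the measures $H_t(Z_t)\N$ are consistent probability measures.

Conversely, take a Gibbs measure and $s>0$. By~\eqref{eq:equiv}, the function $x\mapsto\E_x[H_t(Z_{t-s})]$ depends neither on $t>s$ nor on the version of $H_t$. We take it as our version of $H_s$. As in the proof of Proposition~\ref{prop:limits}, $\expp{c(t-s)x}H_s(x)$ is a power series with non-negative coefficients. It is finite on an unbounded set, hence entire. Letting $t\to\infty$ shows that $\expp{\theta_0x}H_s(x)$ has non-negative Taylor coefficients. This defines $a$ uniquely, and~\eqref{eq:moments} gives~\eqref{eq:sol} and the normalization.
\end{proof}

A normalized solution defines the law $\rQ$ of a non-decreasing and non-explosive Markov process $N=(N_t)_{t\ge0}$ started at $1$, the \emph{backbone}. The probability of a path on $[0,t]$ is its weight multiplied by $a_{N_t}(t)$. One may think of $N_t$ as the number of infinite lines of the tree at level $t$.

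These laws are those of all the processes with given backward transitions. By Dynkin's theorem~\cite{dynkin}, each of them is in a unique way a mixture of extremal ones, and the extremal ones are those for which the tail $\sigma$-field of $N$ is trivial. Notice also that a solution dominated by an extremal solution is proportional to it.

\begin{lem}
\label{lem:bounded}
The solution $a_i(t)=\expp{\alpha t}\ind_{\{i=1\}}$ is extremal and corresponds to the Kesten tree of $\psi_{\theta_0}$. For any other extremal solution, $N_t\to\infty$ a.s., all the $a_i(t)$ are positive, and all the $b_\ell$ are finite.
\end{lem}

\begin{proof}
The first claim follows from~\eqref{eq:girsanov} and~\eqref{eq:kesten}. For an extremal solution, $j=\lim N_t$ is a.s.\ constant. If $j<\infty$, then $a_j(t)=C\expp{\alpha jt}$. As $p_{1j}(t)\expp{\alpha jt}\ge(b_1t)^{j-1}/(j-1)!$ and $p_{1j}(t)a_j(t)\le1$, we get $j=1$. If $j=\infty$, the positivity of $a$ follows from~\eqref{eq:sol}, and it forces all the $p_{1i}(t)$, hence all the $b_\ell$, to be finite.
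\end{proof}

We call \emph{unbounded} the extremal solutions for which $N_t\to\infty$. It remains to find them. We write $1=S_0<S_1<\cdots$ for the successive values of $N$, and $\ell_k=S_{k+1}-S_k$.

\section{The critical case}
\label{sec:crit}

\subsection{Trees with infinitely many spines}

In this section $\alpha=\theta_0=0$. For $\eta>0$, we set $q_\ell=b_\ell\,\eta^{\ell-1}/b_1^\ell$, so that $q_1=1$ and $q_2=\kappa$. We define the operator:
\[
Kg(i)=\sum_{\ell\ge1}q_\ell\,\frac{i!}{(i+\ell-1)!}\,g(i+\ell),
\]
and we let $K^0$ be the same operator with the sum restricted to $\ell\le2$.

The equation $K^0g=g$ has, up to a constant, a unique non-negative non-zero solution $g^0$, and $g^0(i)$ is of order $i^{-\kappa}$. Indeed, such a solution is positive, and the ratios $r_i=g(i)/g(i+1)\ge1$ satisfy $r_i=1+\kappa/((i+1)r_{i+1})$. These maps of $[1,\infty)$ have bounded range and Lipschitz constants tending to $0$. So there is exactly one such sequence, and $r_i=1+\kappa/i+O(i^{-2})$.

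\begin{theo}[Unbounded solutions, critical case]
\label{theo:crit}
The unbounded extremal solutions are indexed by the $\eta>0$ satisfying~\eqref{eq:test}. They are given by:
\begin{equation}
\label{eq:a-eta}
a_i(t)=\expp{-\eta t}\,\frac{(\eta/b_1)^{i-1}}{(i-1)!}\,\frac{g(i)}{g(1)},
\quad\text{where}\quad g=\lim_{n\to\infty}K^ng^0 .
\end{equation}
\end{theo}

The law $\Q^\eta$ and the function $h_\eta$ of the introduction are obtained from~\eqref{eq:a-eta} and~\eqref{eq:H-a}. The backbone then jumps at the constant rate $\eta$.

\subsection{Proof of Theorem~\ref{theo:crit}}

Let $a$ be an unbounded extremal solution. As $p_{ii}\equiv1$, the solution $a(\cdot+s)$ is dominated by $a$, hence proportional to it. Thus $a_i(t)=\expp{-\eta t}a_i$. For such a product, \eqref{eq:sol} is equivalent to:
\begin{equation}
\label{eq:eigen}
\eta a_i=i\sum_\ell b_\ell\,a_{i+\ell},
\end{equation}
because $p(s)$ is the exponential of $s$ times the non-negative matrix on the right-hand side. In particular $\eta>0$. Defining $g$ by the first formula in~\eqref{eq:a-eta}, we see that~\eqref{eq:eigen} reads $Kg=g$.

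\emph{There are finitely many jumps larger than $2$.} The chain $(S_k)$ jumps from $i$ to $i+m$ with probability $u(i,m)=ib_ma_{i+m}/(\eta a_i)$. Using~\eqref{eq:eigen} at $S_k+m$, we see that for each $m$:
\[
X^m_k=\frac{u(S_k,m)}{S_k}\prod_{r<k}\Big(1+\frac m{S_r}\Big)
\]
is a martingale with mean $u(1,m)$. Let $\Pi_k=\prod_{r<k}(S_r+1)/S_{r+1}$, which decreases to some $\Pi_\infty$. We have $X^1_k\le\Pi_k$, so $\rQ[\Pi_\infty]\ge u(1,1)>0$. Since $\{\Pi_\infty>0\}$ is a tail event, it has probability one.

For $m\ge3$, as $S_r>r$, we have:
\[
\prod_{r<k}\Big(1+\frac m{S_r}\Big)\ge C^{-1}\prod_{r<k}\Big(1+\frac1{S_r}\Big)^3=C^{-1}S_k^3\Pi_k^3 .
\]
Summing over $m\geq 3$ gives $\rQ[\Pi_\infty^3\sum_{m\ge3}u(S_k,m)]\le Ck^{-2}$. The claim follows from the conditional Borel-Cantelli lemma.

\emph{Uniqueness and necessity.} Multiply $g(i)$ by the probability, starting from $i$, of having no jump larger than $2$. This gives a non-zero solution of $K^0g=g$, which we may take as $g^0$. Then $K^ng^0(i)/g(i)$ is the probability of having no such jump after the first $n$ jumps, and it increases to $1$. So there is at most one extremal solution for each $\eta$, and it is given by~\eqref{eq:a-eta}. Moreover $Kg^0(1)<\infty$, that is:
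\begin{equation}
\label{eq:series}
\sum_\ell q_\ell\,\ell^{-\kappa}/\ell!<\infty .
\end{equation}
As $z\to\infty$, the sum $\sum_\ell z^\ell\ell^{-\kappa}/(\ell!(\ell+1)!)$ is of order $z^{-3/4-\kappa/2}\expp{2\sqrt z}$. Hence~\eqref{eq:series} is equivalent to~\eqref{eq:test}.

\emph{Existence.} Assume~\eqref{eq:series} and set $\varepsilon_i=(K-K^0)g^0(i)/g^0(i)$. Then:
\[
\sum_i\varepsilon_i\le C\sum_{\ell\ge3}q_\ell\sum_i\frac{i!}{(i+\ell-1)!}\Big(\frac i{i+\ell}\Big)^{\kappa}.
\]
The inner sum is finite for each $\ell\ge3$. It is at most $C\ell^{-\kappa}/\ell!$ for $\ell\ge\kappa+3$, since $i!\,\ell!/(i+\ell-1)!$ is non-increasing in $\ell$. So $\hat g(i)=g^0(i)\prod_{j\ge i}(1+\varepsilon_j)$ is finite, and $K\hat g\le\hat g$. Hence $K^ng^0$ increases to a finite solution of $Kg=g$, and~\eqref{eq:a-eta} is a normalized solution.

Each of its extremal components has $a_1(t)=\expp{-\eta't}$ for some $\eta'\ge0$. Uniqueness of Laplace transforms gives $\eta'=\eta$, so~\eqref{eq:a-eta} is extremal. \qed

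\section{The non-critical case}
\label{sec:noncrit}

\subsection{Trees with a prescribed growth constant}

In this section $\alpha>0$. Rescaling the distances, we assume that $\alpha=1$. We set $f(\rho)=\sum_\ell b_\ell\rho^\ell$. By~\eqref{eq:psi-b}, $\psi$ has a second root $\theta_1=\theta_0-\rho$ if and only if $f(\rho)=1$.

\begin{theo}[Unbounded solutions, non-critical case]
\label{theo:noncrit}
There is no unbounded extremal solution unless $\psi$ has a second root $\theta_1=\theta_0-\rho$ which belongs to $\Theta$. If it has one, the unbounded extremal solutions are:
\[
a_n(t)=\rho^{n-1}\,\frac{w_n(y-t)}{w_1(y)}\quad\text{for } y\in\R,
\]
with the densities $w_n$ of Lemma~\ref{lem:grey}, together with $a_n(t)=n\rho^{n-1}\expp{-\mu t}$ when:
\[
\mu=\sum_\ell\ell\,b_\ell\rho^\ell<\infty\quad\text{and}\quad\sum_\ell\ell\log\ell\;b_\ell\rho^\ell=\infty .
\]
\end{theo}

The proof occupies Sections~\ref{sec:shift}--\ref{sec:fast}. Except in Section~\ref{sec:ref}, $a$ denotes an unbounded extremal solution.

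\subsection{Adding a particle is a translation of time}
\label{sec:shift}

A \emph{driving sequence} is a sequence $\omega=(\tau_r,\ell_r)_{r\ge0}$ in $(0,\infty)\times\{1,2,\dots\}$. We write $\omega^{(k)}$ for the sequence without its first $k$ terms, and $\xi\omega$ for the concatenation of a finite sequence $\xi$ with $\omega$. We set:
\[
L_k=\sum_{r<k}\ell_r,\qquad T^i_k=\sum_{r<k}\frac{\tau_r}{i+L_r},\qquad S_k=1+L_k,\qquad T_k=T^1_k .
\]
The path started at time $t$ from $i$ and driven by $\omega$ jumps to $i+L_k$ at time $t+T^i_k$.

For $t>0$, or for $(t,i)=(0,1)$, let $\rQ_{t,i}$ be the law of the driving sequence of $N$ after time $t$ given $N_t=i$. Let $\rM_{t,i}=a_i(t)\rQ_{t,i}$, and let $\nu(\rd\tau,\{\ell\})=b_\ell\,\expp{-\tau}\rd\tau$. By the definition of $\rQ$, for $k\geq 1$ and $F\ge0$:
\begin{equation}
\label{eq:M1}
\rM_{t,i}[F(\omega)]=\int\nu^{\otimes k}(\rd\xi)\ \rM_{t+T^i_k(\xi),\,i+L_k(\xi)}[F(\xi\omega)].
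\end{equation}
We also let the starting time vary, and set $\bM_i(\rd t,\rd\omega)=\ind_{\{t>0\}}\rd t\,\rM_{t,i}(\rd\omega)$. For $F\ge0$ vanishing on $\{t\le0\}$, we get:
\begin{equation}
\label{eq:M2}
\bM_i[F(t,\omega)]=\int\nu^{\otimes k}(\rd\xi)\ \bM_{i+L_k(\xi)}\big[F(t-T^i_k(\xi),\xi\omega)\big].
\end{equation}

\begin{lem}
\label{lem:hold}
Under $\rQ_{t,1}$ and given all the jump sizes, each $\tau_r$ with $r\ge1$ is stochastically dominated by an exponential variable with mean $2$. Under every $\rQ_{t,i}$, we have a.s.\ $\tau_r=O(\log r)$ and $\sum_r1/S_r=\infty$.
\end{lem}

\begin{proof}
Condition on $\tau_0+\tau_r/S_r$ and on all the coordinates other than $\tau_0$ and $\tau_r$. By~\eqref{eq:M1}, $\tau_r$ then has a density proportional to $\expp{-(1-1/S_r)\tau}$ on an interval starting at $0$, and $S_r\ge2$. This proves the first claim and the bound on $\tau_r$ under $\rQ$. If $\sum1/S_r$ were finite with positive probability, $N$ would explode. These properties pass to $\rQ_{t,i}$ because $\rQ(N_t=i)>0$.
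\end{proof}

The following quantity is thus a.s.\ finite and increasing in $n$:
\[
D_n(\omega)=\lim_{k\to\infty}(T^1_k-T^n_k)=\sum_r\tau_r\Big(\frac1{1+L_r}-\frac1{n+L_r}\Big).
\]
The paths driven by $\omega$ from $(t,1)$ and from $(t+D_n,n)$ have asymptotically the same jump times. If $N$ is the path started from $(t,n)$, then for $m\geq 0$ and $0\leq m'<n$:
\begin{equation}
\label{eq:D-int}
D_{n+m}-D_n=\int_t^\infty\frac{m\,\rd u}{N_u+m}
\quad\text{and}\quad
D_n-D_{n-m'}=\int_t^\infty\frac{m'\,\rd u}{N_u-m'}\cdot
\end{equation}

\begin{prop}[Shift formula]
\label{prop:shift}
There exist $\rho>0$ and a $\sigma$-finite measure $\bM(\rd t,\rd\omega)$, where $t$ now ranges over $\R$, with the following property. Setting $V_n=t+D_n(\omega)$, we have for all $n\ge1$ and all $F\ge0$ vanishing on $\{t\le0\}$:
\begin{equation}
\label{eq:shift}
\bM_n[F(t,\omega)]=\rho^{n-1}\,\bM[F(V_n,\omega)].
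\end{equation}
\end{prop}

\begin{proof}
Let $X_n=n^{-1}\sum_{k<n}\ind_{\{\ell_k=1\}}$. For any $T$, it differs by $o(1)$ from the same average over the first $n$ jumps after time $T$. So every weak limit point of $(X_n)$ in $L^2(\rQ)$ is tail measurable, hence constant. We fix a subsequence along which $X_n$ converges weakly to a constant, which we write $b_1\rho$. The same convergence then holds under each $\rQ_{t,i}$.

Let $F=\chi(t)G(\omega)$, where $\chi$ is continuous with compact support in $(0,\infty)$, and $G$ is bounded and depends on finitely many coordinates. Let $\zeta$ be continuous with compact support. We compare a path from $i$ such that $\ell_k=1$ with a path from $i+1$ in which this jump is omitted. Applying~\eqref{eq:M2} with $k+1$ terms on the left and $k$ terms on the right, we get for large $k$:
\[
\bM_i\big[F(t,\omega)\,\zeta(\delta_k)\,\ind_{\{\ell_k=1\}}\big]
=b_1\int_0^\infty\expp{-\tau}\rd\tau\ \bM_{i+1}\big[F(t-\delta_k,\omega)\,\zeta(\delta_k)\big].
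\]
Here $\delta_k=T^i_k-T^{i+1}_k+\tau/(i+L_k)$, with $\tau=\tau_k$ on the left. On both sides $\delta_k\to\delta:=D_{i+1}-D_i$ a.e., and $t$ stays in a compact subset of $(0,\infty)$. We take Ces\`aro means in $k$ along our subsequence, and then let $\zeta$ increase to $1$. This gives:
\begin{equation}
\label{eq:one-step}
\rho\,\bM_i[F(t,\omega)]=\bM_{i+1}[F(t-\delta,\omega)],
\end{equation}
which extends to all $F\ge0$ vanishing on $\{t\le0\}$.

By~\eqref{eq:D-int}, we have $\delta=\int_t^\infty\rd u/(N_u-1)$ under $\rQ_{t,i+1}$. This integral tends to $0$ as $t\to\infty$, $\rQ$-a.s. So $\bM_{i+1}(t>\delta)>0$ for some $i$, and thus $\rho>0$.

The image of $\rho^{1-n}\bM_n$ by $(t,\omega)\mapsto(t-D_n,\omega)$ is carried by $\{V_n>0\}$. By~\eqref{eq:one-step}, it is the restriction to this set of the image of $\rho^{-n}\bM_{n+1}$. We let $\bM$ be the increasing limit of these images.
\end{proof}

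Combining~\eqref{eq:M2} and~\eqref{eq:shift}, we get for $F\ge0$ vanishing on $\{t\le0\}$:
\begin{equation}
\label{eq:M3}
\bM_1[F(t,\omega)]=\int\nu^{\otimes k}(\rd\xi)\,\rho^{L_k(\xi)}\ \bM\big[F\big(V_{S_k(\xi)}-T_k(\xi),\xi\omega\big)\big].
\end{equation}

\subsection{The second root}

\begin{prop}
\label{prop:root}
We have $f(\rho)=1$.
\end{prop}

\begin{proof}
Fix $k,\ell\ge1$. For $\tau>0$ and a driving sequence $\omega'$, set:
\[
\delta=D_{S_k+\ell}(\omega')-D_{S_k}(\omega')-\tau/S_k .
\]
We apply~\eqref{eq:M3} with $k+1$ terms on the left and $k$ terms on the right. For $F\ge0$, we obtain:
\begin{multline}
\label{eq:insert}
\bM_1\big[\ind_{\{\ell_k=\ell,\ t>\delta\}}F(t-\delta,S_k,\delta)\big]\\
=b_\ell\rho^\ell\int_0^\infty\expp{-\tau}\rd\tau\ \bM_1\big[\ind_{\{t+\delta>0\}}F(t,S_k,\delta)\big],
\end{multline}
where $(\tau,\omega')=(\tau_k,\omega^{(k+1)})$ on the left and $\omega'=\omega^{(k)}$ on the right.

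Let $\chi\ge0$ be Lipschitz and non-zero, with compact support $J\subset(0,\infty)$. Take first $F=\chi(t)\ind_{\{|\delta|\le\varepsilon\}}$. On the right, $\delta\to0$ a.e.\ as $k\to\infty$. Summing over $\ell$ and using Fatou's lemma, we get $f(\rho)\bM_1[\chi(t)]\le\bM_1[\sup_{|u|\le\varepsilon}\chi(t+u)]$. Hence $f(\rho)\le1$.

Take now $F=\chi(t)/S_k$, and sum over $\ell\le\sqrt k$. On the left of~\eqref{eq:insert} we have:
\[
|\delta|\le\frac{\tau_k}k+\sqrt k\sum_{r>k}\frac{\tau_r}{r^2},
\]
whose mean under $\rQ_{t,1}$ is at most $C/\sqrt k$ by Lemma~\ref{lem:hold}. Since $\chi(t)\le\chi(t-\delta)+C|\delta|\ind_J(t)$, we deduce that:
\[
\bM_1\big[\chi(t)\,\ind_{\{\ell_k\le\sqrt k\}}/S_k\big]\le f(\rho)\,\bM_1[\chi(t)/S_k]+Ck^{-3/2}.
\]
On the other hand, if $k$ is the $j$-th positive index such that $\ell_k>\sqrt k$, then $S_k\ge1+\sum_{i<j}\sqrt i$. So $\sum_k\ind_{\{\ell_k>\sqrt k\}}/S_k$ is bounded by a constant. Altogether:
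\[
(1-f(\rho))\sum_{k\le n}\bM_1[\chi(t)/S_k]\le C\quad\text{for all } n.
\]
As $\sum1/S_k=\infty$ a.e., this forces $f(\rho)=1$.
\end{proof}

So there is no unbounded solution if $\psi$ has only one root. From now on $f(\rho)=1$. We replace $b_\ell$ by $b_\ell\rho^\ell$ and $a_n$ by $\rho^{1-n}a_n$, which does not change $\rQ$. \emph{We may thus assume that $\rho=1$ and that $(b_\ell)$ is a probability distribution.}

\subsection{The reference branching process}
\label{sec:ref}

Let $\rP$ be the law of an i.i.d.\ driving sequence with marginal $\nu$, and $\rP_n$ the law of the path it drives from $(0,n)$. This is a Markov branching process with transition function $p$. We set:
\[
q(x)=\sum_\ell b_\ell(1-\expp{-\ell/x})\quad\text{and}\quad\varphi(x)=\int_1^x\frac{\rd z}{z^2q(z)}\quad\text{for }x>0 .
\]
The function $xq(x)$ increases to $\mu=\sum\ell b_\ell\in[1,\infty]$, and $q(1)>1/2$. Hence, for $x,r\ge1$:
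\begin{equation}
\label{eq:phi}
\mu^{-1}\log r\le\varphi(rx)-\varphi(x)\le2\log r .
\end{equation}
With the original value of $\rho$, the change of variables $\lambda=\rho(1-\expp{-1/z})$ and~\eqref{eq:psi-b} give:
\begin{equation}
\label{eq:change}
\frac{\rd z}{z^2q(z)}=-\frac{\rd\lambda}{|\psi(\theta_1+\lambda)|}\cdot
\end{equation}
So $\theta_1\in\Theta$ if and only if $\varphi(\infty)=\infty$. This is also the classical criterion for non-explosion under $\rP_n$, see~\cite[Chapter~III]{an72}.

We set $Y_t=t-\varphi(N_t)$. The convergence in the next lemma is due to Grey~\cite{grey77}. We include a proof because we need the accompanying estimates.

\begin{lem}
\label{lem:grey}
Assume $\varphi(\infty)=\infty$.
\begin{enumerate}[(i)]
\item Under $\rP_n$, the process $Y_t$ converges a.s.\ to a finite limit $Y$, which has a positive continuous density $w_n\le n$. Moreover $\rP_2(\sup_tY_t\ge z)\le C\expp{-2z}$.
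\item For every $y\in\R$, $a^y_n(t)=w_n(y-t)/w_1(y)$ is a normalized solution, and $Y_t\to y$ a.s.\ under its law $\rQ^y$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $\lambda=1/\varphi^{-1}$ is defined on $\R$ and solves $\lambda'=-\sum b_\ell(1-\expp{-\ell\lambda})$. Hence $\lambda(\infty)=0$ and $\lambda(-z)\ge z-C$. For each $z$, the process $\exp(-\lambda(t-z)N_t)$ is a bounded martingale, so $\lambda(t-z)N_t$ has a limit $W_z\in[0,\infty]$.

We have $Y_t\ge z$ if and only if $\lambda(t-z)N_t\le1$. By~\eqref{eq:phi}, $W_{z'}\ge\expp{(z'-z)/2}W_z$ for $z'>z$. So $Y_t$ cannot oscillate, and it has a limit $Y\in[-\infty,\infty]$. The maximal inequality and $\rE_n[\expp{-W_z}]=\expp{-n\lambda(-z)}$ give:
\[
\rP_n(\sup_tY_t\ge z)\le\expp{1-n\lambda(-z)}
\quad\text{and}\quad
\rP_n(Y<z)\le2\big(1-\expp{-n\lambda(-z)}\big).
\]
So $Y$ is finite, and the tail bound holds. Also $Y\to-\infty$ in $\rP_n$-probability as $n\to\infty$. As the process may reach any state before time $1$, the variable $Y$ is unbounded from below under each $\rP_n$.

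Under $\rP_n$ we have $Y=\tau_0/n+Y'$, where $Y'$ is independent of $\tau_0$, atomless and unbounded from below. So $w_n(z)=\rE_n[n\expp{-n(z-Y')};Y'<z]$, which proves (i).

For $s>0$, the Markov property gives $w_n(z)=\sum_jp_{nj}(s)w_j(z-s)$ for a.e.\ $z$. By Fatou's lemma, the inequality $\ge$ holds for all $z$. Given $z$ and $s$, choose $u\in(0,1)$ such that equality holds for $n=1$ at the point $z+u$ and for the duration $s+1$. Then:
\[
w_1(z+u)\le\sum_{n,j}p_{1n}(u)p_{nj}(s)w_j(z-s)\le\sum_np_{1n}(u)w_n(z)\le w_1(z+u).
\]
As $p_{1n}(u)>0$, equality holds for all $n$. So $a^y$ is a normalized solution.

The family $(\rQ^y)$ disintegrates $\rP_1$ with respect to $Y$, so $\rQ^y(Y_t\to y)=1$ for a.e.\ $y$. This extends to all $y$, because $\rQ^y$ is the law of $N_{u+\cdot}$ under $\rQ^{y+u}$ given $N_u=1$.
\end{proof}

\subsection{A Harnack inequality}

We return to the unbounded extremal solution $a$, and we average it over time. For $n\ge2$, we set:
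\[
\tilde a_n(t)=\int_0^\infty\expp{-s}a_n(t+s)\,\rd s=\bM\big[\expp{-(V_n-t)};\,V_n>t\big].
\]
This family satisfies~\eqref{eq:sol}, and $b_1\tilde a_2(0)\le a_1(0)=1$ by~\eqref{eq:M1}. So $\tilde a_n(t)$ is finite for $t>0$. Moreover:
\begin{equation}
\label{eq:mono}
t\mapsto\expp{-t}\tilde a_n(t)\quad\text{is non-increasing.}
\end{equation}

Let $\tilde\rQ_{t,n}=\tilde a_n(t)^{-1}\int_0^\infty\expp{-s}\rM_{t+s,n}\,\rd s$. By~\eqref{eq:M1}, under $\tilde\rQ_{t,n}$ the path started from $(t,n)$ is the Markov process associated with $\tilde a$. It does not explode, and at time $u$ it jumps from $j$ to $j+\ell$ at rate $jb_\ell\,\tilde a_{j+\ell}(u)/\tilde a_j(u)$. By~\eqref{eq:mono}, its mean holding time at $j$ is at most $1/(j-1)\le2/j$.

For $A\ge2$, let $h(n,A)$ be the supremum over $t>0$ of the mean time needed to reach $[A,\infty)$ under $\tilde\rQ_{t,n}$. For $\ell\le A$, \eqref{eq:D-int} gives:
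\[
\tilde\rQ_{t,n}[D_{n+\ell}-D_n]\le h(n,A)+A\sum_{j\ge A}2j^{-2}\le h(n,A)+4 .
\]
The shift formula gives $\tilde a_{n+\ell}(t)\ge\tilde a_n(t)\,\tilde\rQ_{t,n}[\expp{-(D_{n+\ell}-D_n)}]$. By Jensen's inequality:
\begin{equation}
\label{eq:ratio}
\tilde a_{n+\ell}(t)\ge\expp{-4-h(n,A)}\,\tilde a_n(t)\quad\text{for }\ell\le A .
\end{equation}

\begin{lem}
\label{lem:linger}
There exist $\varepsilon>0$, $n_0$ and $C$ such that $h(n,A)\le C$ whenever $n_0\le n\le A$ and $\varphi(A)-\varphi(n)\le\varepsilon$. Consequently $\varphi(\infty)=\infty$.
\end{lem}

\begin{proof}
If $\mu<\infty$, the bound follows from $h(n,A)\le\sum_{n\le j<A}2/j$ and~\eqref{eq:phi}.

Assume $\mu=\infty$. The function $m(x)=\sum_\ell b_\ell\min(1,\ell/x)\ge q(x)$ is continuous and decreases to $0$, and $xm(x)$ increases to $\infty$. We first choose a level at which the jumps can be truncated. Let $A'$ be the first $x\ge A$ such that:
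\[
m(x)-\tfrac14m(A)\sqrt{A/x}=\tfrac14m(A),
\]
and set $\bar m(x)=\sum_{\ell\le A'}b_\ell\min(1,\ell/x)$. For $x\le A'$, we have $\bar m(x)\ge m(x)-m(A')$. As $m(A')\le m(A)/2$, we get $\bar m(x)\ge m(x)/2$ for $x\le A$. For $A\le x\le A'$, the choice of $A'$ gives:
\[
\bar m(x)\ge\tfrac14m(A)\big(\sqrt{A/x}-\sqrt{A/A'}\big).
\]
Since $x\bar m(x)$ is non-decreasing, we deduce that $\bar m(x)\ge C^{-1}m(A)\sqrt{A/x}$ on the whole of $[A,2A']$. Therefore:
\[
\Lambda:=\int_n^{2A'}\frac{\rd z}{z^2\bar m(z)}\le2\varepsilon+\frac C{Am(A)}\cdot
\]
We choose $\varepsilon$ and $n_0\geq 2$ so that $4\expp{6}\Lambda\le1$.

We prove that $h(j,A')\le1$ for all $j\ge n$, by downward induction. This is trivial for $j\ge A'$. If it holds for all the states above $j$, then $h(j,A')\le2/j+1\le2$. By~\eqref{eq:ratio}, from any state $i\in[j,A')$, a jump of size $\ell\le A'$ then occurs at rate at least $\expp{-6}ib_\ell$. The function $U(x)=\int_n^{x\wedge2A'}\rd z/(z^2\bar m(z))$ satisfies:
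\[
U(i+\ell)-U(i)\ge\frac{\min(\ell,i)}{4i^2\bar m(i)}\cdot
\]
So $U(N)$ has drift at least $\expp{-6}/4$ until $N$ reaches $[A',\infty)$. As $U\le\Lambda$, we get $h(j,A')\le4\expp{6}\Lambda\le1$. This completes the induction, and $h(n,A)\le h(n,A')\le1$.

If $\varphi(\infty)$ were finite, then $\sup_Ah(n,A)$ would be finite for large $n$, and the path would explode under $\tilde\rQ_{t,n}$.
\end{proof}

Thus $\theta_1\in\Theta$, which proves the first assertion of Theorem~\ref{theo:noncrit}.

\begin{prop}[Harnack inequality]
\label{prop:harnack}
For every $y\in\R$, there exists $C_y$ such that $\tilde a_n(t)\le C_y\,\expp{t-\varphi(n)}$ for all large $n$ and all $t\ge\varphi(n)+y$.
\end{prop}

\begin{proof}
Let $s_n$ be the first time at which $N\ge n$. It occurs within $n$ jumps, so~\eqref{eq:M1} gives $\tilde a_2(0)=\rE_2[\tilde a_{N_{s_n}}(s_n)]$. Under $\rP_2$, both $Y_{s_n}$ and $Y_{s_n-}$ converge to $Y$. Hence $\varphi(N_{s_n})-\varphi(n)\to0$ and $s_n-\varphi(n)\to Y$. As $w_2>0$, the event:
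\[
\varphi(N_{s_n})-\varphi(n)\le\varepsilon\quad\text{and}\quad y-1\le s_n-\varphi(n)\le y
\]
has a probability bounded from below for large $n$. On this event, \eqref{eq:mono}, \eqref{eq:ratio} and Lemma~\ref{lem:linger} give, for $t\ge\varphi(n)+y$:
\[
\tilde a_{N_{s_n}}(s_n)\ge\expp{s_n-t}\,\tilde a_{N_{s_n}}(t)\ge C^{-1}\expp{y-1+\varphi(n)-t}\,\tilde a_n(t).
\]
We conclude by taking expectations.
\end{proof}

\subsection{Populations which do not grow too fast}

By extremality, $\limsup Y_t$ is $\rQ$-a.s.\ constant.

\begin{prop}
\label{prop:moderate}
If $\limsup Y_t>-\infty$, then $a=a^y$ for some $y\in\R$. Every $a^y$ is extremal.
\end{prop}

\begin{proof}
\emph{Absolute continuity.} Under $\tilde\rQ_{0,2}$, the path started from $(0,2)$ is a time translate of a path of $\rQ$, so it also satisfies $\limsup Y_t>-\infty$. Since the holding times tend to $0$, this upper limit can be computed along the jump times.

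Fix $y$ and a large $k$, and let $B$ be an event which depends on the first $k$ coordinates of $\omega$. Let $s$ be the first jump time, from the $k$-th one on, at which $Y_s\ge y$. By~\eqref{eq:M1} and Proposition~\ref{prop:harnack}:
\[
\tilde a_2(0)\,\tilde\rQ_{0,2}(B,\,\limsup Y_t>y)\le\rE_2\big[\tilde a_{N_s}(s);\,B,\,s<\infty\big]\le C_y\,\rE_2\big[\sup_t\expp{Y_t};\,B\big].
\]
The supremum is integrable by Lemma~\ref{lem:grey}. So the inequality between the two extreme terms extends to all events $B$. Letting $y\to-\infty$, we get $\tilde\rQ_{0,2}\ll\rP$.

This means that the $\omega$-marginal of $\bM_2$ is absolutely continuous with respect to $\rP$. Using~\eqref{eq:M2} with jumps of size $1$, the same holds for every $\bM_n$ with $n\geq2$, and hence for $\bM$.

\emph{Identification.} It follows that $Y_t$ converges $\rQ$-a.s.\ to a finite limit, which is a constant $y$. Let $Y(\omega)$ be the limit for the path driven by $\omega$ from $(0,1)$. For the path from $(t,n)$, the limit is $t+Y(\omega)-D_n(\omega)$. By~\eqref{eq:shift}, we get $t=y-Y(\omega)$, $\bM$-a.e. So $\bM$ is the image of $g(\omega)\rP(\rd\omega)$ by $\omega\mapsto(y-Y(\omega),\omega)$, for some finite $g\ge0$.

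For $\xi$ of length $k$, we have $Y(\xi\omega)=T_k(\xi)+Y(\omega)-D_{S_k(\xi)}(\omega)$. So~\eqref{eq:M3} says that, $\rP$-a.s.\ on $\{Y<y\}$, we have $g(\omega)=g(\omega^{(k)})$ for all $k$. This event has positive probability. By the ergodic theorem, $g$ is a.s.\ constant.

Now~\eqref{eq:shift} shows that $a_n(t)\,\rd t$ is proportional to the law of $y-Y+D_n$ under $\rP$ on $(0,\infty)$, which is $w_n(y-t)\,\rd t$. Hence $a=a^y$.

Finally, the extremal components of any $a^y$ satisfy $Y_t\to y$ by Lemma~\ref{lem:grey}. They are therefore all equal to $a^y$.
\end{proof}

\subsection{Populations which grow too fast}
\label{sec:fast}

\begin{prop}
\label{prop:fast}
An extremal solution with $Y_t\to-\infty$ exists if and only if $\mu<\infty$ and $\sum b_\ell\,\ell\log\ell=\infty$. It is then unique and equal to $a_n(t)=n\expp{-\mu t}$.
\end{prop}

\begin{proof}
Assume that $Y_t\to-\infty$, $\rQ$-a.s. The idea is that an independent copy of the reference process can then be added to $N$ without being noticed.

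\emph{Step 1: separation of scales.} Choose $B(T)\to\infty$ such that $\rQ(\sup_{u\ge T}Y_u\le-2B(T))\to1$, and set $n_T=\varphi^{-1}(T+B(T))$. By Lemma~\ref{lem:grey}, we have $\rP_1(N_T\le n_T)\to1$. By~\eqref{eq:phi}, with $\rQ$-probability tending to $1$, we have $N_u\ge n_T\,\expp{(B(T)+u-T)/2}$ for all $u\ge T$. Hence:
\begin{equation}
\label{eq:scales}
\frac{n_T}{N_T}\to0\quad\text{and}\quad n_T\int_T^\infty\frac{\rd u}{N_u}\to0
\end{equation}
in probability under $\rQ$, and thus under each $\rQ_{s,j}$.

\emph{Step 2: absolute monotonicity in $n$.} Let $\chi\ge0$ be continuous with compact support $J\subset(0,\infty)$. Set $\bar a_0=0$ and, for $n\ge1$:
\[
\bar a_n(T)=\int\chi(s)\,a_n(T+s)\,\rd s=\bM[\chi(V_n-T)].
\]
Let $N^1,\dots,N^k$ be independent with law $\rP_1$, so that their sum has law $\rP_k$. For $I\subset\{1,\dots,k\}$, we set $j=k-|I|$ and:
\[
X=\sum_{i\notin I}N^i_T,\qquad X'=\sum_{i\in I}N^i_T,\qquad E_I=\{N^i_T\le n_T\text{ for all }i\in I\}.
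\]
We claim that:
\begin{equation}
\label{eq:claim}
\lim_{T\to\infty}\rE\big[\bar a_{X+X'}(T);\,E_I\big]=\bar a_j(0).
\end{equation}

If $j=0$, the expectation is at most $\int\chi(s)\,\rM_{s,k}(N_{s+T}\le kn_T)\,\rd s$, which tends to $0$ by~\eqref{eq:scales}.

If $j\ge1$, independence gives $\rE[\bar a_X(T);E_I]=\bar a_j(0)\rP(E_I)$, which tends to $\bar a_j(0)$. Let $\mathrm w$ be the modulus of continuity of $\chi$, which is bounded, and let $\Delta=D_{X+X'}-D_X$. Then:
\[
|\bar a_{X+X'}(T)-\bar a_X(T)|\le\bM\big[\mathrm w(\Delta)\,\ind_J(V_X-T)\big]+\bM\big[\mathrm w(\Delta)\,\ind_J(V_{X+X'}-T)\big].
\]
On $E_I$ we have $X'\le kn_T$. We use~\eqref{eq:shift}, the Markov property and the two formulas in~\eqref{eq:D-int}. The expectations on $E_I$ of the last two terms are respectively at most:
\[
\int_J\rd s\ \rM_{s,j}\Big[\mathrm w\Big(\int_T^\infty\frac{kn_T\,\rd u}{N_u}\Big)\Big]
\quad\text{and}\quad
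\int_J\rd s\ \rM_{s,k}\Big[\mathrm w\Big(\int_T^\infty\frac{kn_T\,\rd u}{(N_u-kn_T)_+}\Big)\Big].
\]
Both tend to $0$ by~\eqref{eq:scales}, and~\eqref{eq:claim} is proved.

By inclusion-exclusion, \eqref{eq:claim} gives:
\[
\sum_{j=0}^k(-1)^{k-j}\binom kj\bar a_j(0)=\lim_{T\to\infty}\rE\big[\bar a_{N^1_T+\dots+N^k_T}(T);\,N^i_T>n_T\text{ for all }i\big]\ge0 .
\]
As $\chi$ is arbitrary, we conclude that $a_n(t)=\sum_{k\ge1}\binom nk\hat a_k(t)$ with $\hat a_k\ge0$.

\emph{Step 3: conclusion.} In particular $a_n(t)$ is non-decreasing in $n$. So $a_n(t)=\rE_n[a_{N_s}(t+s)]\ge a_n(t+s)$. By extremality, $a_n(t)=\expp{-\eta t}g(n)$ for some $\eta\geq 0$, with $g(n)=\sum_k\binom nk\hat g_k$ and $\hat g_k\ge0$.

If $\hat g_k>0$, then Jensen's inequality gives $\expp{k\mu s}\le\rE_k[\binom{N_s}k]\le C\expp{\eta s}$ for all $s$. So $\mu<\infty$, and $g$ is a polynomial of some degree $d\ge1$. The first jump gives $\eta g(n)=n\sum_\ell b_\ell(g(n+\ell)-g(n))$. Comparing the leading coefficients, we get $\eta=d\mu$.

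If $d\ge2$, the martingale $\expp{-\mu t}N_t$ is then bounded in $L^d(\rP_1)$, and $a_{N_t}(t)$ is uniformly integrable by Doob's inequality. This would give $\rQ\ll\rP_1$, which is impossible since $Y$ is finite under $\rP_1$. So $d=1$ and $a_n(t)=n\expp{-\mu t}$.

By the Kesten-Stigum theorem~\cite[Section~III.7]{an72}, this martingale is uniformly integrable if $\sum b_\ell\,\ell\log\ell<\infty$, which is again impossible. If the sum is infinite and $\mu<\infty$, the martingale tends to $0$ under $\rP_1$, and hence to $\infty$ under the law it defines. As $\varphi(n)\ge\mu^{-1}\log n$, we then have $Y_t\to-\infty$ under that law. So all its extremal components are equal to it, and it is extremal.
\end{proof}

Lemma~\ref{lem:linger} and Propositions~\ref{prop:root}, \ref{prop:moderate} and~\ref{prop:fast} prove Theorem~\ref{theo:noncrit}.

\subsection{Proof of Theorem~\ref{theo:main}}
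\label{sec:end}

By Lemmas~\ref{lem:bij} and~\ref{lem:bounded} and Theorems~\ref{theo:crit} and~\ref{theo:noncrit}, it only remains to identify the solutions of Theorem~\ref{theo:noncrit} with the elements of $\ce(\psi_{\theta_1})$. Replacing $\psi$ by $\psi_{\theta_1}$ changes neither the Gibbs measures nor the weights. So we may assume that $\theta_1=0$ and $\rho=\theta_0$. Then $\mu=-\psi'(0)$.

The solution $n\rho^{n-1}\expp{-\mu t}$ gives $H_t(x)=x\expp{\psi'(0)t}$, which is the Kesten tree by~\eqref{eq:kesten}. The weights $b_\ell\rho^\ell$ are a mixture of Poisson weights with parameter $\rho r$ against $\pi(\rd r)$. So the condition on them amounts to $\int_1^\infty r\log r\,\pi(\rd r)=\infty$.

Under $\P_x$, the number of infinite sub-trees above level $t$ is the reference branching process, started from a Poisson variable with mean $\rho x$, see~\cite{dw,bfm}. Given $Z_t$, this number is Poisson with mean $\rho Z_t$. By~\eqref{eq:phi} and~\eqref{eq:change}, its limit $Y$ differs from $Y^\ct$ in~\eqref{eq:Ytree} by a constant. The density of $Y$ on survival is $\expp{-\rho x}\sum_nw_n(\cdot)(\rho x)^n/n!$ under $\P_x$, and $\rho w_1$ under $\N$. The function~\eqref{eq:H-a} associated with $\rho^{n-1}w_n(y-t)/w_1(y)$ is the first density at $y-t$ divided by the second one at $y$. It therefore defines the L\'evy tree conditioned on $\{Y=y\}$. \qed

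\section{Conditionings which involve the mass}
\label{sec:mass}

\subsection{The classification}

Let $\cg^{\rm mass}(\psi)$ be the set of probability measures $\Q$ on $\T$ such that $\Q=H_t(Z_t,\sigma_t)\,\N$ on $\cf_t$ for all $t>0$, with $H_t(0,\cdot)=0$. We assume in this section that:
\begin{equation}
\label{eq:D}\tag{D}
\N[\sigma\in\rd r]\ \text{is absolutely continuous on }(0,\infty).
\end{equation}
This is weaker than Assumption (H5) of~\cite{ad26}, where the density is also continuous.

\begin{theo}[Classification with the mass]
\label{theo:mass}
Assume~\eqref{eq:H} and~\eqref{eq:D}. For a probability measure $\Q$ on $\T$ under which $Z_t>0$ a.s.\ for every $t>0$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\Q$ is the strong local limit of $\N[\,\cdot\,|\,B_n]$, for some events $B_n$ which are measurable with respect to $(\sigma_{t_n},\Phi_{t_n})$, with $t_n\to\infty$.
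\item $\Q\in\cg^{\rm mass}(\psi)$.
\item $\Q$ is a mixture of the laws in $\bigcup_{\theta\in\Theta}\ce(\psi_\theta)$.
\end{enumerate}
The laws in this union are exactly the extremal points of $\cg^{\rm mass}(\psi)$.
\end{theo}

\begin{rem}
\label{rem:weak}
Strong convergence cannot be replaced here by convergence in distribution. Let $c_\theta$ be the function $c$ of $\psi_\theta$. In the Kesten tree of $\psi_\theta$, the trees higher than $\varepsilon$ are grafted at rate $\psi'(\theta+c_\theta(\varepsilon))-\psi'(\theta)$. This rate tends to $0$ as $\theta\to\infty$, so these Kesten trees converge in distribution to a bare half-line.
\end{rem}

\subsection{Proof of Theorem~\ref{theo:mass}}

Assume (i) and fix $t$. For large $n$, the branching property shows that the density of $\N[\,\cdot\,|\,B_n]$ on $\cf_t\cap\{Z_t>0\}$ is a function of $(Z_t,\sigma_t)$. Such functions form a weakly closed subspace of $L^1$, which gives (ii). The converse is proved with the events of Proposition~\ref{prop:limits}, where $H_n(Z_n)$ is replaced by $H_n(Z_n,\sigma_n)$. By~\eqref{eq:girsanov}, (iii) implies (ii).

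We now prove that any $\Q\in\cg^{\rm mass}(\psi)$ is a mixture of elements of the sets $\cg(\psi_\theta)$ with $\psi'(\theta)\ge0$. By Theorem~\ref{theo:main}, this gives (iii). Neither $\cg^{\rm mass}$ nor~\eqref{eq:D} is changed by a Girsanov transformation, so we may assume that $\psi$ is sub-critical.

\emph{Step 1: a spine.} Let $\P^{\rm K}$ be the law of the Poisson measure $\sum\delta_{(h_i,\ct_i)}$ which defines the Kesten tree. Let $\cf^*_t$ be the $\sigma$-field generated by its part below level $t$. The pair $(Z_t,\sigma_t)$ is Markov in this filtration. So, by~\eqref{eq:kesten}:
\[
G_t(Z_t,\sigma_t)=\expp{-\psi'(0)t}H_t(Z_t,\sigma_t)/Z_t
\]
is a martingale with mean $1$. Let $\Q^*$ be the law with these densities. Under $\Q^*$, the tree has law $\Q$.

For $k\ge0$, let $\cn_k$ be the point measure of the pairs $(h_i-k,\ct_i)$ such that $k\le h_i<k+1$ and $\bH(\ct_i)\le1$. Let $M_k$ be the total mass of these trees, and let $\cn'$ be the point measure of all the trees higher than $1$. Under $\P^{\rm K}$, the $\cn_k$ are i.i.d.\ and independent of $\cn'$.

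The variable $M_0$ is infinitely divisible without drift. Its L\'evy measure $\bN[\sigma\in\cdot\,;\bH\le1]$ is infinite by~\eqref{eq:H}, and absolutely continuous by~\eqref{eq:D} and~\cite[Theorem~27.7]{sato}. By the same theorem and~\cite{ht}, $M_0$ has a density $f_M$ which is positive a.e.\ on $(0,\infty)$.

\emph{Step 2: the small trees are tilted.} For $t\ge n+1$, the density $G_t$ depends on $\cn_0,\dots,\cn_{n-1}$ only through $M_0+\dots+M_{n-1}$. Hence the conditional law of $(\cn_0,\dots,\cn_{n-1})$ given:
\[
\ca_n=\sigma\big(M_0+\dots+M_{n-1},\ \cn',\ (\cn_k)_{k\ge n}\big)
\]
is the same under $\Q^*$ as under $\P^{\rm K}$. By de Finetti's theorem, the $\cn_k$ are i.i.d.\ under $\Q^*$ given $\ca=\bigcap_n\ca_n$.

Given $\ca$ and $M_0+M_1=s$, the variable $M_0$ has a density proportional to $f_M(m)f_M(s-m)$. So the law of $M_0$ given $\ca$ has a density $uf_M$, where $u(m)u(m')$ is a.e.\ a function of $m+m'$. Then $u(m+s)u(m')=u(m)u(m'+s)$ a.e., so that a multiple of $u$ is multiplicative almost everywhere. By Cauchy's equation, $u(m)$ is proportional to $\expp{-\gamma m}$ for some real $\gamma$; this is the argument of~\cite{df}.

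We have obtained a random variable $\gamma$, which is a function of $(M_k)_{k\ge n}$ for every $n$. Given $\gamma$, the measure $\cn_0$ is independent of $(\cn',(\cn_k)_{k\ge1})$, and its law has density proportional to $\expp{-\gamma M_0}$ with respect to $\P^{\rm K}$.

\emph{Step 3: factorization of the density.} Let $t\ge2$ be an integer. As $\gamma$ depends only on the trees grafted above level $t$, the joint law of $\cf^*_t$ and $\gamma$ has the form $G_t(Z_t,\sigma_t;\rd\gamma)\,\P^{\rm K}$, for some kernel $G_t$. By Step 2, the measure $\expp{\gamma\sigma_t}G_t(Z_t,\sigma_t;\rd\gamma)$ does not depend on $\cn_0$, $\P^{\rm K}$-a.s.

Write $\sigma_t=M_0+\sigma'$, where $(Z_t,\sigma')$ is independent of $\cn_0$ under $\P^{\rm K}$. As $f_M>0$, for almost every value $(x,s)$ of $(Z_t,\sigma')$, the map $m\mapsto\expp{\gamma m}G_t(x,m;\rd\gamma)$ is a.e.\ constant on $(s,\infty)$. This constant depends only on $x$. So the joint law of $R_t(\ct)$ and $\gamma$ has the form $\expp{-\gamma\sigma_t}H'_t(Z_t;\rd\gamma)\,\N$.

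We may take $H'_t(x;\rd\gamma)=\E_x[\expp{-\gamma\sigma_1}H'_{t+1}(Z_1;\rd\gamma)]$. By~\eqref{eq:equiv}, this measure is absolutely continuous with respect to the law of $\gamma$, and we can disintegrate. For almost every $\gamma$, the law $\Q_\gamma$ of the tree given $\gamma$ satisfies:
\begin{equation}
\label{eq:Qgamma}
\Q_\gamma=\expp{-\gamma\sigma_t}H^\gamma_t(Z_t)\,\N\quad\text{on }\cf_t .
\end{equation}
This holds for the integers $t\geq 2$, and then for all $t>0$ by the branching property.

\emph{Step 4: the range of $\gamma$.} We claim that $\gamma=\psi(\theta)$ for some $\theta\in\Theta$ with $\psi'(\theta)\ge0$. This is clear if $\gamma\ge0$, so let $\gamma<0$.

As in Lemma~\ref{lem:bij}, we may take $H^\gamma_1(x)=\E_x[\expp{-\gamma\sigma_s}H^\gamma_{1+s}(Z_s)]$ for every $s>0$. Separating the trees which die before level $s$, we get:
\[
H^\gamma_1(x)=\expp{(k(s)-c(s))x}\sum_{j\ge1}A_j(s)\,x^j,
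\quad\text{with}\quad k(s)=\N[\expp{-\gamma\sigma}-1;\,\bH\le s]
\]
and $A_j(s)\ge0$. This function is non-zero and finite. Its first non-zero Taylor coefficient does not depend on $s$. Hence $k(s)$ is bounded, and $k=\N[\expp{-\gamma\sigma}-1]$ is finite.

Under $\P_x$, the mass $\sigma$ is distributed as the hitting time of $-x$ by the L\'evy process $X$ such that $\E[\expp{-\lambda X_1}]=\expp{\psi(\lambda)}$. The Markov property at time $1$ gives:
\[
\expp{kx}=\E_x[\expp{-\gamma\sigma}]\ge\expp{-\gamma}\,\E\Big[\expp{k(x+X_1)};\,\inf_{[0,1]}X>-x\Big].
\]
Letting $x\to\infty$, we get $\psi(-k)\le\gamma$. The largest $\theta\in[-k,0]$ such that $\psi(\theta)=\gamma$ satisfies $\psi'(\theta)\ge0$, and thus belongs to $\Theta$. This proves the claim. By~\eqref{eq:Qgamma} and~\eqref{eq:girsanov}, we have $\Q_\gamma\in\cg(\psi_\theta)$, and (iii) follows.

\emph{Step 5: extremal points.} By (iii), every extremal point of $\cg^{\rm mass}(\psi)$ belongs to the union. Conversely, any law $\Q$ in the union is extremal in $\cg(\psi_\theta)$ for some $\theta$ with $\psi'(\theta)\ge0$. Then $\gamma=\psi(\theta)$, $\Q^*$-a.s. Suppose that $\Q$ is the average of two elements of $\cg^{\rm mass}(\psi)$. As $\Q\mapsto\Q^*$ is affine, they both have this same value of $\gamma$. So they belong to $\cg(\psi_\theta)$, and they are equal to $\Q$. \qed

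\begin{center}
\textbf{Index of notation}
\end{center}

\begin{itemize}[-]
\item $\theta_0$, $\theta_1$: largest and second root of $\psi$; $\alpha=\psi'(\theta_0)$.
\item $Z_t$, $\sigma_t$, $\Phi_t$: local time at, mass below, and forest above level $t$.
\item $\ce(\psi)$: the limiting trees listed in Section~\ref{sec:list}.
\item $\cg(\psi)$, $\cg^{\rm mass}(\psi)$: Gibbs measures, without and with the mass.
\item $b_\ell$, $p_{ij}(t)$, $a_i(t)$: weights, transition weights and solution of the backbone equation.
\item $N$, $\rQ$: the backbone and its law; $\rP_n$: law of the reference branching process.
\item $\omega$, $D_n$, $V_n$, $\bM$: driving sequence, time shifts and measure of Proposition~\ref{prop:shift}.
\item $\varphi$, $Y_t$, $w_n$: time scale, the process $t-\varphi(N_t)$, and the density of its limit.
\end{itemize}

\end{document}
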